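\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\M}{\widetilde{\mathcal A}}
\newcommand{\Lloc}[1]{{\mathscr L}^{#1}_{loc}(\mathcal A)}

\begin{document}

\title{A short proof of the case of equality in Young's inequality for $s$-numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Larotonda showed that, under a local integrability hypothesis, two $\tau$-compact operators $a,b$ affiliated with a semi-finite von Neumann algebra give equality in Young's inequality for all $s$-numbers only when $|a|^p=|b|^q$. We give a short proof of this theorem and of its version for symmetric norms. The argument treats all exponents at once, proves the inequality along the way, and needs no integrability.
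\end{abstract}

\section{Introduction}

Let $p,q>1$ satisfy $1/p+1/q=1$. For numbers $\alpha,\beta\ge0$, Young's inequality says that $\alpha\beta\le\frac1p\alpha^p+\frac1q\beta^q$, and the two sides agree exactly when $\alpha^p=\beta^q$. For $\tau$-measurable operators $a,b$ the inequality takes the form
\begin{equation}\label{young}
\mu_s(ab^*)\le\mu_s\Big(\frac1p|a|^p+\frac1q|b|^q\Big),\qquad s>0.
\end{equation}
It is due to Bhatia and Kittaneh \cite{bk} for compact operators and $p=2$, and to Ando \cite{ando} for matrices and any $p$. It was extended to compact operators in \cite{efz}, to semi-finite von Neumann algebras in \cite{fm}, and to unbounded operators in \cite{lar}.

The case of equality was studied by Hirzallah and Kittaneh \cite{hk} for matrices, by Argerami and Farenick \cite{af} and Farenick and Manjegani \cite{fm} under finite trace conditions, and by Larotonda \cite{larcomp} for compact operators. The general theorem is also Larotonda's \cite[Theorems 4.4 and 4.7]{lar}: for $\tau$-compact operators satisfying a local square integrability condition, equality in (\ref{young}) for all $s$ forces $|a|^p=|b|^q$. His proof, the only one known to us in this generality, passes to a diffuse algebra, compares the ranges of $a$ and $b$, takes Riemann sums along complete flags, and considers three ranges of $p$.

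Here we take a shorter route. For $q\ge2$ we write down two operators $0\le n\le m$ that coincide only if $|a|^p=|b|^q$, and we check by a direct computation that
$$
\mu_s(ab^*)^{2/q}\le\mu_s(n)\le\mu_s(m)\le\mu_s\Big(\frac1p|a|^p+\frac1q|b|^q\Big)^{2/q}.
$$
Equality in (\ref{young}) then gives $n$ and $m$ the same $s$-numbers, and $\tau$-compactness gives $n=m$. Only basic properties of $s$-numbers are quoted; even (\ref{young}) is not assumed. The method owes two ideas to earlier work. Transporting a spectral subspace of the product by one of its factors is the idea of Ando's compression lemma \cite{ando,efz,fm}, which we replace with a congruence. Detecting equality through a square remainder is the approach of \cite{hk}.

Section 2 fixes the notation and proves two known lemmas on distribution functions. Section 3 reduces the problem to positive operators and defines $m$ and $n$. Section 4 contains the computation, the case of equality (Theorem \ref{equality}), and its formulation in terms of symmetric norms (Theorem \ref{norms}).

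\section{Singular numbers and distribution functions}

Let $\A$ be a von Neumann algebra with a faithful normal semi-finite trace $\tau$, and let $\M$ be the $*$-algebra of $\tau$-measurable operators \cite{nelson,fk}. All sums and products are taken in $\M$, so no questions of domains arise. The positive elements of $\M$ form a proper cone, stable under $x\mapsto z^*xz$ for $z\in\M$, and inequalities between continuous real functions pass to the functional calculus. If $x=v|x|$ is the polar decomposition of $x\in\M$, then $v\in\A$, and the right support $v^*v$ and left support $vv^*$ of $x$ have the same trace.

For self-adjoint $x\in\M$ we write $x_+$ for its positive part and $e_t(x)=\chi_{(t,\infty)}(x)$. The distribution function and the $s$-numbers of any $x\in\M$ are
$$
d_x(t)=\tau\big(e_t(|x|)\big),\qquad \mu_s(x)=\inf\{t>0:\ d_x(t)\le s\}\qquad(s,t>0).
$$
The following facts can be found in \cite[Proposition 2.2, Lemma 2.5 and Theorem 4.4]{fk}.
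\begin{itemize}
\item The function $\mu(x):s\mapsto\mu_s(x)$ is finite, non-increasing and right continuous, and $\mu(x)=\mu(x^*)=\mu(|x|)$.
\item $\mu_s(x)>t$ if and only if $d_x(t)>s$. Hence $\mu(x)\le\mu(y)$ if and only if $d_x\le d_y$.
\item $\mu_s(zxw)\le\|z\|\|w\|\mu_s(x)$ for $z,w\in\A$, and $\mu_{s+t}(xy)\le\mu_s(x)\mu_t(y)$.
\item For each $t>0$, the map $x\mapsto\int_0^t\mu_s(x)\,ds$ is subadditive.
\end{itemize}
An operator $x$ is \textit{$\tau$-compact} if $d_x(t)<\infty$ for all $t>0$, that is, if $\mu_s(x)\to0$ as $s\to\infty$. By the third item, $ab^*$ is $\tau$-compact whenever $a$ or $b$ is.

The first lemma is a standard form of Sylvester's law of inertia.

\begin{lem}\label{inertia}
Let $x,y,z\in\M$ with $x,y$ self-adjoint. If $y\le z^*xz$, then $\tau(e_0(y))\le\tau(e_0(x))$.
\end{lem}
\begin{proof}
Put $e=e_0(y)$ and $f=e_0(x)$. The right support $r$ of $fze$ satisfies $r\le e$, and the projection $g=e-r$ satisfies $fzg=0$. Since $g\le e$ and $x\le x_+=x_+f$,
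$$
0\le gy_+g=gyg\le gz^*xzg\le gz^*x_+fzg=0 .
$$
Thus $y_+^{1/2}g=0$, and so $g=eg=0$. Therefore $e=r$ has the same trace as the left support of $fze$, which lies under $f$.
\end{proof}

The second lemma is the strict monotonicity of $s$-numbers, familiar from the geometry of symmetric operator spaces (see Chilin, Krygin and Sukochev \cite{cks}).

\begin{lem}\label{strict}
Let $0\le x\le y$ in $\M$. If $d_x(t)=d_y(t)<\infty$ for all $t>0$, then $x=y$.
\end{lem}
\begin{proof}
With $w=y-x\ge0$ we have
$$
(1+x)^{-1}-(1+y)^{-1}=(1+y)^{-1}\big(w+w(1+x)^{-1}w\big)(1+y)^{-1}\ge0 .
$$
So the hypotheses pass to $1-(1+x)^{-1}$ and $1-(1+y)^{-1}$, and we may assume that $x$ and $y$ are bounded.

Fix $t>0$ and put $e=e_t(x)$. The operators $(x-t)_+$ and $(y-t)_+$ have the same finite trace $\int_t^\infty d_x(r)\,dr$, and
$$
(x-t)_+=e(x-t)e\le e(y-t)_+e .
$$
Consequently
$$
\tau\big((1-e)(y-t)_+(1-e)\big)=\tau\big((y-t)_+\big)-\tau\big(e(y-t)_+e\big)\le0 .
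$$
By faithfulness $(y-t)_+(1-e)=0$, that is, $e_t(y)\le e_t(x)$. These two projections have the same finite trace, so they are equal. As $t>0$ is arbitrary, $x=y$.
\end{proof}

\section{Reductions and auxiliary operators}\label{red}

For $a,b\in\M$ we write from now on
$$
D=\frac1p|a|^p+\frac1q|b|^q .
$$

\subsection{Reduction to positive operators}

Let $a=u|a|$ and $b=\nu|b|$ be the polar decompositions. Then $ab^*=u|a||b|\nu^*$ and $|a||b|=u^*ab^*\nu$, so
$$
\mu(ab^*)=\mu(|a||b|)=\mu(|b||a|).
$$
To compare $\mu(ab^*)$ with $\mu(D)$ we may therefore replace $a,b$ by $|a|,|b|$, and we may interchange $(a,p)$ with $(b,q)$. So it is enough to consider $a,b\ge0$ and $q\ge2$.

\subsection{The operators $m$ and $n$}\label{aux}

Let $a,b\ge0$ and $q\ge2$. Put $\theta=2/q\in(0,1]$, so that $1/q=\theta/2$ and $1/p=1-\theta/2$. Write the polar decomposition of $ba$ as $ba=vh$, with $h=|ba|$, and set
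$$
x=a^{p/q},\qquad y=v^*b .
$$
Since $1+p/q=p$, we have
\begin{equation}\label{xy}
xa=a^p,\qquad ya=h .
\end{equation}
Define the positive operators
$$
m=\frac1p\,x^2+\frac1q\,b^2,\qquad n=(1-\theta)\,x^2+\frac\theta4\,|x+y|^2 .
$$

\begin{lem}\label{gap}
We have $n\le m$, and $n=m$ implies $a^p=b^q$.
\end{lem}
\begin{proof}
The parallelogram law $|x+y|^2+|x-y|^2=2x^2+2y^*y$ gives
$$
m-n=\frac\theta2\,(b^2-y^*y)+\frac\theta4\,|x-y|^2 .
$$
Both terms are positive, because $b^2-y^*y=b(1-vv^*)b$. If they vanish, then $b^2=y^*y=x^2$, whence $b^q=x^q=a^p$.
\end{proof}

\section{Main results}

The following proposition is the core of the proof.

\begin{prop}\label{chain}
With the notation of Section \ref{aux}, for every $t>0$,
\begin{equation}\label{dist}
d_h(t)\le d_n(t^\theta)\le d_m(t^\theta)\le d_D(t).
\end{equation}
\end{prop}
\begin{proof}
Replacing $a,b$ by $t^{-1/p}a,\ t^{-1/q}b$ leaves $v$ unchanged, divides $h$ and $D$ by $t$, and divides $m$ and $n$ by $t^\theta$. So we may take $t=1$.

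For real $\lambda\ge0$, the weighted arithmetic-geometric mean inequality and the relation $p(2-\theta)=2$ give
\begin{equation}\label{scalar}
\lambda^2\le(1-\theta)\lambda^{2p}+\theta\lambda^p,\qquad\quad \lambda^\theta-1\le\theta(\lambda-1).
\end{equation}
The operator $k=\frac12(a^p+h)$ is self-adjoint, so $k^2\ge2k-1$. Using (\ref{xy}), then this inequality, and then the first part of (\ref{scalar}), we get
\begin{align*}
ana&=(1-\theta)a^{2p}+\theta k^2\\
&\ge(1-\theta)a^{2p}+\theta a^p+\theta(h-1)\\
&\ge a^2+\theta(h-1).
\end{align*}
Next, $m=\frac1p(a^p)^\theta+\frac1q(b^q)^\theta$, so the second part of (\ref{scalar}), applied to $a^p$ and to $b^q$, gives $m-1\le\theta(D-1)$. Together with Lemma \ref{gap}, we have shown that
$$
\theta(h-1)\le a(n-1)a,\qquad n-1\le m-1,\qquad m-1\le\theta(D-1).
$$
Lemma \ref{inertia}, with $z=a$ the first time and $z=1$ the other two, turns these into the three inequalities of (\ref{dist}) at $t=1$.
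\end{proof}

\begin{teo}\label{equality}
Let $a,b\in\M$, and let $p,q>1$ with $1/p+1/q=1$. Then (\ref{young}) holds. If $ab^*$ is $\tau$-compact and
$$
\mu_s(ab^*)=\mu_s\Big(\frac1p|a|^p+\frac1q|b|^q\Big)\quad\text{for all }s>0,
$$
then $|a|^p=|b|^q$.
\end{teo}
\begin{proof}
By Section \ref{red} we may assume $a,b\ge0$ and $q\ge2$, and then $\mu(ab^*)=\mu(h)$. Proposition \ref{chain} gives $d_h\le d_D$, which is (\ref{young}). In the case of equality, the two ends of (\ref{dist}) are equal and finite for all $t>0$. Hence $d_n=d_m<\infty$. Lemma \ref{strict} gives $n=m$, and Lemma \ref{gap} gives $a^p=b^q$.
\end{proof}

\begin{rem}
The first inequality in (\ref{scalar}) is a form of the refined Young inequality of Kittaneh and Manasrah \cite{km}. The last inequality in (\ref{dist}) is a known estimate of Jensen type; compare \cite{brk}.
\end{rem}

\begin{rem}
Theorem \ref{equality} contains \cite[Theorem 4.4]{lar}, without the integrability assumption made there. The hypothesis of $\tau$-compactness cannot be dropped. If $e\ne1$ is a projection of infinite trace, then $a=1$ and $b=e$ make both sides of (\ref{young}) equal to $1$ for every $s$.
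\end{rem}

\subsection{Symmetric norms}

A norm $\|\cdot\|_E$ on a subspace $E\subset\M$ is \textit{symmetric} if $y\in E$ and $\mu(x)\le\mu(y)$ imply $x\in E$ and $\|x\|_E\le\|y\|_E$. It is \textit{strictly increasing} if, for such $x$ and $y$, the norms are equal only when $\mu(x)=\mu(y)$.

Let $\Lloc r$ be the set of $x\in\M$ with $\int_0^1\mu_s(x)^r\,ds<\infty$. On $\Lloc1$ consider
\begin{equation}\label{lorentz}
\|x\|_*=\int_0^\infty \mathrm{e}^{-s}\mu_s(x)\,ds=\int_0^\infty \mathrm{e}^{-t}\int_0^t\mu_s(x)\,ds\,dt ,
\end{equation}
the continuous analogue of a norm used in \cite{larcomp}. It is finite, and equivalent to the usual norm $\int_0^1\mu_s(x)\,ds$, because $\mu(x)$ is non-increasing. The second expression shows that it is subadditive. The first, with the right continuity of $\mu(x)$, shows that it is symmetric and strictly increasing.

We can now prove the full statement of \cite[Theorem 4.7]{lar}. Given Theorem \ref{equality}, the remaining implications follow the pattern of \cite{larcomp}.

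\begin{teo}\label{norms}
Let $a,b\in\M$ with $ab^*$ $\tau$-compact, let $p,q>1$ with $1/p+1/q=1$, and put $D=\frac1p|a|^p+\frac1q|b|^q$. Consider the conditions:
\begin{enumerate}
\item $|a|^p=|b|^q$.
\item There is a contraction $z\in\A$ with $z|ab^*|z^*=D$.
\item There are contractions $z,w\in\A$ and a strictly increasing symmetric norm $\|\cdot\|_E$, with $D\in E$, such that $\big\|\,z|ab^*|w\,\big\|_E=\|D\|_E$.
\item $\mu_s(ab^*)=\mu_s(D)$ for all $s>0$.
\end{enumerate}
Conditions 1, 2 and 4 are equivalent, and they follow from 3. Conversely, they imply 3 for every strictly increasing symmetric norm with $D\in E$.

If $ab^*\in\Lloc1$, all four conditions are equivalent. In particular, this is so whenever $a,b$ are $\tau$-compact and belong to $\Lloc2$.
\end{teo}
\begin{proof}
The implication $4\Rightarrow1$ is Theorem \ref{equality}.

Assume 1 and let $b=\nu|b|$ be the polar decomposition. Then $|a|^2=|b|^{2q-2}$, so
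$$
|ab^*|^2=\nu|b||a|^2|b|\nu^*=\nu|b|^{2q}\nu^*=(\nu|b|^q\nu^*)^2 .
$$
Hence $\nu^*|ab^*|\nu=|b|^q=D$, which is 2.

For any contractions $z,w\in\A$, inequality (\ref{young}) gives
$$
\mu(z|ab^*|w)\le\mu(ab^*)\le\mu(D).
$$
The two ends agree under 2, taking $w=z^*$. They also agree under 3, because the norm is strictly increasing. So each of 2 and 3 implies 4.

Clearly 2 implies 3, with $w=z^*$, for every strictly increasing symmetric norm with $D\in E$. If $ab^*\in\Lloc1$ and 2 holds, then $D\in\Lloc1$ by 4, and (\ref{lorentz}) is such a norm. Finally, $a,b\in\Lloc2$ implies $ab^*\in\Lloc1$, by $\mu_{2s}(ab^*)\le\mu_s(a)\mu_s(b)$ and the Cauchy--Schwarz inequality.
\end{proof}

\end{document}
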